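\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\st}{\operatorname{\mathbf{st}}}
\newcommand{\fin}{\operatorname{\mathbf{fin}}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ax}[1]{\mathbf{#1}}
\newcommand{\ZF}{\ax{ZF}}
\newcommand{\ZFc}{\ax{ZF}c}
\newcommand{\ACC}{\ax{ACC}}
\newcommand{\ADC}{\ax{ADC}}
\newcommand{\ODC}{\ax{ODC}}
\newcommand{\SPOT}{\ax{SPOT}}
\newcommand{\SPOTS}{\ax{SPOTS}}
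\newcommand{\BSPT}{\ax{BSPT}}
\newcommand{\BSCT}{\ax{BSCT}}
\newcommand{\ISPT}{\ax{ISPT}}
\newcommand{\ISCT}{\ax{ISCT}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^{\frown}}

\begin{document}
\title[Idealization and Standardization without Choice]{Idealization and Standardization without the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hrbacek and Katz proved that the nonstandard set theory $\SPOT$ is conservative over $\ZF$. We show that it remains so when one adds, all at once, Idealization with arbitrary parameters, Standardization with standard parameters, Standardization of $\Sigma_1^{\st}$ formulas over well-orderable sets, and Robinson's criterion for compactness. With external dependent choice added as well, the theory is conservative over $\ZF$ plus Dependent Choice. These results are sharp: Standardization of $\Sigma_2^{\st}$ formulas over $\N$ is not conservative over $\ZF$, nor even over $\ZF$ plus Countable Choice. This settles all four problems posed by Hrbacek and Katz, three positively and one negatively. It also refutes Hrbacek's conjecture that the multi-level theory $\SPOTS$ is conservative over $\ZF$.
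\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The nonstandard set theories $\ax{IST}$ and $\ax{BST}$ rest on the principles of Transfer, Idealization and Standardization. At full strength these principles imply the Prime Ideal Theorem $\ax{PIT}$, even when the Axiom of Choice is deleted (Hrbacek~\cite{H1}). They must therefore be weakened if infinitesimal arguments are to yield only theorems of $\ZF$. We show that Idealization need not be weakened at all, and we find the quantifier complexity at which Standardization begins to produce choice.

\subsection{Earlier work}

We write $\ACC$ and $\ADC$ for the Axioms of Countable and Dependent Choice, and $\ZFc$ for $\ZF+\ADC$. The nonstandard axioms and theories are listed in Subsection~\ref{axioms}.

Hrbacek and Katz~\cite{HK} proved that $\SPOT$ is conservative over $\ZF$. They showed that one can add Standardization with standard parameters ($\ax{SN}$), or alternatively Idealization restricted to formulas with standard parameters. A prime on the name of a theory indicates this restriction. They also obtained a theory $\ax{SCOT}$, conservative over $\ZFc$, which proves Countable Standardization ($\ax{SC}$). Four problems are left open in \cite[Section 8.1]{HK}.
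\begin{enumerate}
\item Are $\BSCT'+\ax{SN}$ and $\ISCT'+\ax{SN}$ conservative over $\ZFc$?
\item Are $\BSPT$ and $\ISPT$ conservative over $\ZF$, and $\BSCT$ and $\ISCT$ over $\ZFc$? The strongest result envisaged there is that $\BSCT+\ax{SN}$ and $\ISCT+\ax{SN}$ are conservative over $\ZFc$.
\item Can every countable model of $\ZF$ be extended to a model of $\BSPT'$?
\item Is $\SPOT+\ax{SC}$ conservative over $\ZF$?
\end{enumerate}

Later Hrbacek~\cite{H2} proved that $\SPOT+\ax{SN}$ stays conservative over $\ZF$ when Standardization over finite sets ($\ax{SF}$) is added. He extended this theory to a theory $\SPOTS$ with many levels of standardness, proved that $\SPOTS$ is conservative over $\ZFc$, and conjectured that it is conservative over $\ZF$. A claim of conservativity over $\ZF+\ACC$ is withdrawn as unproved in the corrected version of~\cite{H2}.

\subsection{The axioms}\label{axioms}

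The letters $\phi,\psi$ denote $\in$-formulas and $\Phi$ denotes an $\st$-$\in$-formula. Parameters are arbitrary unless stated otherwise. The schemata of $\ZF$ apply to $\in$-formulas only.

\begin{itemize}
\item[$\ax{T}$] (Transfer) $\forall^{\st}x\,\phi(x)\to\forall x\,\phi(x)$, for $\phi$ with standard parameters.
\item[$\ax{O}$] (Nontriviality) There is a nonstandard $\nu\in\N$.
\item[$\ax{B}$] (Boundedness) $\forall x\,\exists^{\st}y\,(x\in y)$.
\item[$\ax{BI}$] (Bounded Idealization) For every set $A$,
\[\forall^{\st\fin}a\subseteq A\;\exists y\,\forall x\in a\;\phi(x,y)\leftrightarrow\exists y\,\forall^{\st}x\in A\;\phi(x,y).\]
\item[$\ax{I}$] (Idealization) The same, without the restriction to $A$.
\end{itemize}

A formula is $\Sigma_1^{\st}$ if it has the form $\exists^{\st}y\,\psi$, and $\Sigma_2^{\st}$ if it has the form $\exists^{\st}y\,\forall^{\st}z\,\psi$. By Transfer, a block of like quantifiers can be contracted to one. For a standard set $A$, \emph{Standardization of $\Phi$ over $A$} is the statement
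\[\exists^{\st}S\;\forall^{\st}x\;(x\in S\leftrightarrow x\in A\wedge\Phi(x)).\]
We use the following special cases.
\begin{center}
\begin{tabular}{|l||l|l|}\hline
 & the set $A$ & the formula $\Phi$\\ \hline\hline
$\ax{SP}$ & $\N$ & $x\in y$, with parameter $y$\\ \hline
$\ax{SN}$ & any & any, with standard parameters\\ \hline
$\ax{SF}$ & finite & any\\ \hline
$\ax{SW}_1$ & well-orderable & $\Sigma_1^{\st}$\\ \hline
$\ax{SC}_2$ & $\N$ & $\Sigma_2^{\st}$\\ \hline
$\ax{SC}$ & $\N$ & any\\ \hline
\end{tabular}
\end{center}

In the remaining principles, $f$ ranges over functions with domain $\N$.
\begin{itemize}
\item[$\ax{RC}$] (Robinson's Criterion) If $X$ is a standard compact topological space and $\xi\in X$, then there is a standard $x\in X$ all of whose standard open neighborhoods contain $\xi$.
\item[$\ax{UP}$] (Uniqueness) If $\Phi$ has standard parameters and exactly one $x$ satisfies $\Phi(x)$, then this $x$ is standard.
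\item[$\ax{CC}$] $\forall^{\st}n\in\N\,\exists x\,\Phi(n,x)\to\exists f\,\forall^{\st}n\in\N\,\Phi(n,f(n))$.
\item[$\ax{DC}$] $\forall x\,\exists y\,\Phi(x,y)\to\forall b\,\exists f\,[f(0)=b\wedge\forall^{\st}n\in\N\,\Phi(f(n),f(n+1))]$.
\end{itemize}
Restricting $x,y,b,f$ to standard sets in the last two gives $\ax{CC}^{\st}$ and $\ax{DC}^{\st}$. Over $\SPOT$, $\ax{CC}$ implies $\ax{SC}$ \cite[Lemma 3.1]{HK}. The theories are
\begin{align*}
\SPOT&=\ZF+\ax{T}+\ax{O}+\ax{SP},\\
\BSPT&=\ZF+\ax{T}+\ax{B}+\ax{BI}+\ax{SP},\\
\BSCT&=\BSPT+\ADC+\ax{CC},\\
\BSPT^+&=\BSPT+\ax{SN}+\ax{SF}+\ax{SW}_1+\ax{RC}+\ax{UP},\\
\BSCT^+&=\BSPT^++\ADC+\ax{CC}+\ax{CC}^{\st}+\ax{DC}+\ax{DC}^{\st}.
\end{align*}
The theories $\ISPT$, $\ISCT$, $\ISPT^+$, $\ISCT^+$ are obtained from the last four by replacing $\ax{B}+\ax{BI}$ with $\ax{I}$. Idealization over $\N$ gives $\ax{O}$, so all these theories contain $\SPOT$.

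\subsection{Results}

The first two theorems answer Problems (1)--(3) affirmatively.

\bigskip\noindent\textbf{Theorem A.} \emph{The theories $\BSPT^+$ and $\ISPT^+$ are conservative extensions of $\ZF$. Every countable model of $\ZF$ is the standard universe of a model of $\BSPT^+$.}

\bigskip\noindent\textbf{Theorem B.} \emph{The theories $\BSCT^+$ and $\ISCT^+$ are conservative extensions of $\ZFc$. Every countable model of $\ZFc$ is the standard universe of a model of $\BSCT^+$.}

\bigskip
The answer to Problem (4) is negative, and Countable Choice does not repair the failure.

\bigskip\noindent\textbf{Theorem C.} \emph{If $\ZF$ is consistent, then $\SPOT+\ax{SC}_2$ proves an $\in$-sentence that is not provable in $\ZF+\ACC$.}

\bigskip\noindent\textbf{Theorem D.} \emph{The same sentence is provable in $\SPOTS$. Hence, if $\ZF$ is consistent, $\SPOTS$ is conservative neither over $\ZF$ nor over $\ZF+\ACC$.}

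\bigskip
The only nonstandard parameter in the proof of Theorem C is one integer. Consequently, in Theorem A one cannot allow a nonstandard integer as a parameter in $\ax{SN}$, replace ``finite'' by ``countable'' in $\ax{SF}$, or replace $\Sigma_1^{\st}$ by $\Sigma_2^{\st}$ in $\ax{SW}_1$. In Theorem B, and in the conservativity theorem for $\ax{SCOT}$, one cannot replace $\ADC$ by $\ACC$. It was already known that $\ax{SW}_1$ cannot be extended to the set $\mathcal P(\N)$, since standardizing $\nu\in x$ over it gives a nonprincipal ultrafilter.

The forcing behind Theorems A and B descends from that of~\cite{HK}, which builds on Enayat~\cite{E} and Spector~\cite{Sp}. The use of filters as conditions is suggested in \cite[Section 8.2]{HK}, and it underlies the work of Moerdijk~\cite{Mo} and Avigad~\cite{Av} on nonstandard arithmetic. Our conditions are partial types in arbitrary sets of variables. With no fixed index set, homogeneity is immediate and no iteration is needed. The model for Theorems C and D takes its supports from Jensen's model of $\ACC+\neg\ADC$ (see \cite[Chapter 8]{J1}). The additional ingredient is a function that converts the information carried by a nonstandard integer into the choice of a successor in a tree.

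\section{Countable Standardization and a principle of choice}\label{conseq}

\subsection{Orientations}

Addition of binary digits is modulo $2$.

\begin{definition}
A \emph{matrix} is a function $x:\N\times\N\to2$. Matrices $x,y$ are \emph{equivalent} if, for every $k$, the sequence $m\mapsto x(k,m)+y(k,m)$ is eventually constant. Its eventual value is then denoted $\delta(x,y)(k)$. A \emph{block} is a nonempty set of pairwise equivalent matrices. An \emph{orientation} of a block $X$ is a function $z:X\to2^{\N}$ such that $z(x)+z(y)=\delta(x,y)$ for all $x,y\in X$.
\end{definition}

Since $\delta(x,y)+\delta(y,w)=\delta(x,w)$, for each $x\in X$ and $g\in2^{\N}$ there is exactly one orientation with $z(x)=g$. The sentence of Theorems C and D is the following special case of $\ADC$.

\medskip\noindent
$\ODC$ (Oriented Dependent Choice) Let $D\neq\emptyset$ be a set of matrices and let $\la X_x\mid x\in D\ra$ be a family of blocks contained in $D$. Suppose there is a function $F$ such that $F(z)\in X_x$ whenever $x\in D$ and $z$ is an orientation of $X_x$. Then there is a sequence $\la x_n\mid n\in\N\ra$ in $D$ with $x_{n+1}\in X_{x_n}$ for all $n$.

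\medskip
Two facts about $\SPOT$ are used below without comment. Objects defined by $\in$-formulas from standard parameters are standard, and natural numbers below a standard one are standard \cite[Lemma 2.1]{HK}.

\begin{proposition}[$\SPOT$]\label{odc}
Let $\nu\in\N$ be nonstandard. Assume Standardization over $\N$ for the $\Sigma_2^{\st}$ formulas whose parameters are $\nu$ and standard sets. Then $\ODC$ holds.
\end{proposition}

\begin{proof}
Call an orientation $z$ of a standard block $X$ \emph{good} if $z$ is standard and $z(x)(k)=x(k,\nu)$ for all standard $x\in X$ and $k\in\N$.

Every standard block has exactly one good orientation. Uniqueness follows from Transfer. For existence, fix a standard $y\in X$. By $\ax{SP}$ there is a standard $g\in2^{\N}$ with $g(k)=y(k,\nu)$ for all standard $k$. Let $z$ be the orientation with $z(y)=g$. For standard $x\in X$ and $k$, the sequence $m\mapsto x(k,m)+y(k,m)$ is constant from some standard place on. Hence
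\[z(x)(k)=g(k)+\delta(x,y)(k)=y(k,\nu)+x(k,\nu)+y(k,\nu)=x(k,\nu).\]

By Transfer it suffices to prove $\ODC$ for standard $D$, $\la X_x\ra$ and $F$. Fix a standard $x_0\in D$. A \emph{run of length} $n$ is a standard sequence $\la(z_i,x_{i+1})\mid i<n\ra$ in which $z_i$ is the good orientation of $X_{x_i}$ and $x_{i+1}=F(z_i)$, for all $i<n$. For a standard sequence, being a run is expressed by a formula $\forall^{\st}x\,\forall^{\st}k\,\psi$ whose only nonstandard parameter is $\nu$; the quantifier over $i<n$ is part of $\psi$.

Thus ``there is a run of length $n$'' is $\Sigma_2^{\st}$. Let $S\subseteq\N$ be its standardization. Then $0\in S$, and $n\in S$ implies $n+1\in S$ for standard $n$, because every run can be prolonged. By Transfer and induction, $S=\N$. Any two runs agree on their common domain: the first place at which they differ would be standard, and would give two good orientations of one block. So a standard matrix $x_n$ is determined for every standard $n$.

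Now standardize over $\N^3$, identified with $\N$, the $\Sigma_2^{\st}$ formula ``there is a run of length $n$ with $x_n(k,m)=1$''. This gives a standard sequence of matrices $\la y_n\mid n\in\N\ra$. For standard $n$, the standard matrices $y_n$ and $x_n$ agree at all standard places, so they are equal. Hence $y_n\in D$ and $y_{n+1}\in X_{y_n}$ for all standard $n$, and by Transfer for all $n$.
\end{proof}

\subsection{The theory $\SPOTS$}

We need only a small part of $\SPOTS$, as defined in \cite[Section 4]{H2}. It has levels of standardness $\bS_0\subseteq\bS_1\subseteq\bS_2$, where $\bS_0$ is the class of standard sets, and a mapping $j:\bS_1\to\bS_2$, there denoted $\mathbf I_{\{0\}}^{\{1\}}$. Its axioms include $\SPOT+\ax{SF}$ and give the following.
\begin{enumerate}
\item[(a)] There is a nonstandard $\nu\in\N\cap\bS_1$.
\item[(b)] (Generalized Transfer) An $\in$-formula with parameters in $\bS_1$ is equivalent to its relativization to $\bS_1$.
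\item[(c)] (Structural axioms) $j$ is the identity on $\bS_0$.
\item[(d)] (Homogeneous Shift) Let $\Psi$ be built from atomic $\in$-formulas by connectives and by quantifiers restricted to $\bS_0$ or $\bS_1$. Let $\Psi^{\uparrow}$ result from replacing $\bS_0,\bS_1$ with $\bS_1,\bS_2$. Then $\Psi(\bar c)\leftrightarrow\Psi^{\uparrow}(j\bar c)$ for all $\bar c$ in $\bS_1$.
\end{enumerate}

\begin{proposition}\label{spots}
$\SPOTS$ proves Standardization over $\N$ for $\Sigma_2^{\st}$ formulas with parameters in $\bS_1$. Hence $\SPOTS$ proves $\ODC$.
\end{proposition}

\begin{proof}
Let $\Phi(n,\bar c)$ be such a formula. By (b), for standard $n$ it is equivalent to a formula $\Psi(n,\bar c)$ of the kind described in (d). By $\ax{SF}$,
\[\forall m\in\bS_0\cap\N\;\exists s\in\bS_0\;\forall n\in\bS_0\;[\,n\in m\to(n\in s\leftrightarrow\Psi(n,\bar c))\,].\]
We treat $\N$ as a standard parameter and apply (c) and (d):
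\[\forall m\in\bS_1\cap\N\;\exists s\in\bS_1\;\forall n\in\bS_1\;[\,n\in m\to(n\in s\leftrightarrow\Psi^{\uparrow}(n,j\bar c))\,].\]
Take the set $s$ corresponding to $m=\nu$. For standard $n\in\N$, (c) and (d) give $n\in s\leftrightarrow\Psi^{\uparrow}(n,j\bar c)\leftrightarrow\Psi(n,\bar c)$. Now apply $\ax{SP}$ to $s\cap\N$. The last assertion follows from (a) and Proposition~\ref{odc}.
\end{proof}

\section{Conservativity of $\BSPT^+$ over $\ZF$}\label{main}

\begin{proposition}\label{models}
Every countable model $\fM$ of $\ZF$ is the standard universe of a countable model $\fN$ of $\BSPT^+$.
\end{proposition}

Conservativity follows. If an $\in$-sentence $\theta$ is not a theorem of $\ZF$, it fails in some countable $\fM\vDash\ZF$. By Transfer it fails in $\fN$, so it is not a theorem of $\BSPT^+$.

\subsection{Forcing with partial types}

In this subsection we work in $\ZF$. We take a \emph{variable} $v_\alpha$ for each ordinal $\alpha$ and a \emph{constant} $\check z$ for each set $z$. Variables and constants are called \emph{terms}. An \emph{assignment} is a function defined on a finite set of variables.

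\begin{definition}
A \emph{constraint} is a pair $\la e,R\ra$, where $e$ is a finite set of variables and $R$ is a set of assignments with domain $e$. For a set $p$ of constraints, $\var p$ is the union of all $e$ with $\la e,R\ra\in p$. A \emph{solution} of a finite set $p_0$ of constraints is an assignment on $\var p_0$ whose restriction to $e$ belongs to $R$ for each $\la e,R\ra\in p_0$.

A \emph{condition} is a set of constraints every finite subset of which has a solution. We put $q\le p$ if $q\supseteq p$.
\end{definition}

The conditions form a proper class with greatest element $\emptyset$. The union of a set of conditions that is linearly ordered by inclusion is a condition.

For an $\in$-formula $\phi$ and terms $\bar t$, we write $p\vdash\phi(\bar t)$ if there is a finite $p_0\subseteq p$ such that $\var p_0$ contains the variables among $\bar t$ and every solution of $p_0$ makes $\phi(\bar t)$ true. Here $\check z$ denotes $z$. Any larger finite subset of $p$ then has the same property. So $\vdash$ persists under extension of conditions, is closed under logical consequence for formulas with variables in $\var p$, and never yields a contradiction.

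Let $p$ be a condition and let $Y$ be a set containing all values of all assignments that occur in $p$. Suppose that the set $e$ of variables among $\bar t$ is contained in $\var p$. We denote by $[\phi(\bar t)]$ the constraint $\la e,R\ra$, where $R$ consists of the assignments $e\to Y$ that make $\phi(\bar t)$ true.

\begin{lemma}\label{extend}
Let $p$, $Y$, $\bar t$ and $e$ be as above.
\begin{enumerate}
\item For any class $A$, $q=p\cup\{[\phi(\check x,\bar t)]\mid x\in A\}$ is a set. Either $q$ is a condition, and then $q\vdash\phi(\check x,\bar t)$ for all $x\in A$, or there is a finite $a\subseteq A$ with $p\vdash\exists x\in\check a\,\neg\phi(x,\bar t)$.
\item Let $A$ be a set, and suppose that $p\vdash\exists y\,\forall x\in\check a\,\phi(x,y,\bar t)$ for each finite $a\subseteq A$. Then there are $q\le p$ and a variable $w$ such that $q\vdash\phi(\check x,w,\bar t)$ for all $x\in A$.
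\end{enumerate}
\end{lemma}

\begin{proof}
(1) The new constraints correspond to subsets of $Y^e$, so they form a set. If $q$ is not a condition, there are finite $p_0\subseteq p$ and $a\subseteq A$ such that $p_0\cup\{[\phi(\check x,\bar t)]\mid x\in a\}$ has no solution. We may assume $e\subseteq\var p_0$. Solutions of $p_0$ have values in $Y$, so each of them falsifies $\phi(\check x,\bar t)$ for some $x\in a$.

(2) By Collection there is a set $Y'\supseteq Y$ with the following property: for every finite $a\subseteq A$ and every assignment $e\to Y$, if some $y$ satisfies $\forall x\in a\,\phi(x,y,\bar t)$, then some $y\in Y'$ does. Take $w\notin\var p$. For each $x\in A$, add to $p$ the constraint consisting of the assignments $e\cup\{w\}\to Y'$ that make $\phi(\check x,w,\bar t)$ true.

A finite subset of the resulting set $q$ involves a finite $a\subseteq A$ and a finite $p_0\subseteq p$. Enlarge $p_0$ so that it witnesses the hypothesis for $a$. Then any solution of $p_0$ can be extended by a suitable value of $w$ in $Y'$. So $q$ is a condition.
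\end{proof}

\begin{corollary}\label{dense}
Let $p$ be a condition.
\begin{enumerate}
\item Every variable belongs to $\var q$ for some $q\le p$.
\item If the variables among $\bar t$ lie in $\var p$, then either $p\vdash\phi(\bar t)$ or $q\vdash\neg\phi(\bar t)$ for some $q\le p$.
\item If $p\vdash\exists y\,\phi(y,\bar t)$, then $q\vdash\phi(w,\bar t)$ for some $q\le p$ and some $w$.
\item If $a$ is finite and $p\vdash t\in\check a$, then $q\vdash t=\check z$ for some $q\le p$ and some $z\in a$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), constrain a new variable to have the value $\emptyset$. Parts (2) and (3) are Lemma~\ref{extend} with $A$ a singleton. Part (4) follows from (2) by induction on $|a|$.
\end{proof}

We define forcing for $\st$-$\in$-formulas by recursion in the metatheory.

\begin{definition}
\begin{enumerate}
\item For an atomic $\in$-formula $\phi$, $p\Vdash\phi$ iff the conditions $q$ with $q\vdash\phi$ are dense below $p$.
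\item $p\Vdash\st(t)$ iff the conditions $q$ with $q\vdash t=\check z$ for some $z$ are dense below $p$.
\item $p\Vdash\neg\Phi$ iff no $q\le p$ forces $\Phi$.
\item $p\Vdash\Phi\wedge\Psi$ iff $p\Vdash\Phi$ and $p\Vdash\Psi$.
\item $p\Vdash\exists y\,\Phi(y)$ iff the conditions $q$ with $q\Vdash\Phi(t)$ for some term $t$ are dense below $p$.
\end{enumerate}
\end{definition}

For each $\Phi$, the relation $p\Vdash\Phi(\bar t)$ is expressed by an $\in$-formula. We say that $p$ \emph{decides} $\Phi$ if it forces $\Phi$ or $\neg\Phi$. The conditions that decide $\Phi$ are dense.

A permutation $\pi$ of a set of variables, extended by the identity, acts on terms and on conditions.

\begin{lemma}\label{homog}
We have $p\Vdash\Phi(\bar t)$ iff $\pi p\Vdash\Phi(\pi\bar t)$. For any conditions $p,q$ there is $\pi$ with $\var p\cap\var\pi q=\emptyset$, and then $p\cup\pi q$ is a condition.
\end{lemma}

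\begin{proof}
The relation $\vdash$ is invariant under $\pi$, so the first assertion follows by induction on $\Phi$. For the second, let $\gamma$ exceed the indices of all variables of $p$ and $q$, and let $\pi$ exchange $v_\alpha$ with $v_{\gamma+\alpha}$ for $\alpha<\gamma$. Solutions of two finite sets of constraints with disjoint variables combine to a solution of their union.
\end{proof}

\subsection{Generic extensions}

Let $\fM$ be a countable model of $\ZF$, not necessarily well-founded. Terms, conditions, finiteness and forcing are now understood in the sense of $\fM$. A filter $\cG$ of conditions is \emph{generic} if it meets every dense class definable in $\fM$ with parameters. There are countably many such classes, so each condition belongs to a generic filter.

Given a generic $\cG$, identify terms $s,t$ if $p\vdash s=t$ for some $p\in\cG$. Put $s\in^*t$ if $p\vdash s\in t$ for some $p\in\cG$. By Corollary~\ref{dense}(1) the identification is an equivalence relation, and it respects $\in^*$. Let $\fN=\fN_{\cG}$ be the quotient structure, with $\st$ interpreted by the classes of constants. We identify $z\in\fM$ with the class of $\check z$.

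\begin{proposition}\label{truth}
\begin{enumerate}
\item For an $\in$-formula $\phi$, $\fN\vDash\phi(\bar t)$ iff $p\vdash\phi(\bar t)$ for some $p\in\cG$.
\item For an $\st$-$\in$-formula $\Phi$, $\fN\vDash\Phi(\bar t)$ iff $p\Vdash\Phi(\bar t)$ for some $p\in\cG$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both parts are proved by induction on the formula. In (1), atomic formulas are covered by the definition and conjunction by the directedness of $\cG$. For negation use Corollary~\ref{dense}(1),(2), and for the existential quantifier use Corollary~\ref{dense}(3). In (2), the clauses for atomic formulas and for $\exists$ are handled by the fact that $\cG$ meets every definable class dense below one of its members. For negation, $\cG$ contains a condition deciding $\Phi(\bar t)$. Conjunction is as in (1).
\end{proof}

As usual, it follows that $p\Vdash\Phi$ iff $\fN_{\cG}\vDash\Phi$ for all generic $\cG\ni p$. Together with Corollary~\ref{dense}(2) this gives
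\begin{equation}\label{same}
p\Vdash\phi(\bar t)\quad\text{iff}\quad p\vdash\phi(\bar t),
\end{equation}
whenever $\phi$ is an $\in$-formula and the variables among $\bar t$ lie in $\var p$. By Corollary~\ref{dense}(1), in density arguments we may assume that the variables naming our parameters lie in $\var p$, and we do so from now on.

\begin{proposition}\label{ideal}
$\fN$ satisfies $\ZF$, $\ax{T}$, $\ax{B}$ and $\ax{BI}$. In $\fN$, every element of a standard finite set is standard.
\end{proposition}

\begin{proof}
Proposition~\ref{truth}(1), applied to constants, shows that $\fM$ is an elementary substructure of $(\fN,\in^*)$. This gives $\ZF$ and $\ax{T}$. If $v\in\var p$, then $p\vdash v\in\check Y$ for some $Y$, which gives $\ax{B}$. The assertion about finite sets follows from Corollary~\ref{dense}(4), and it yields the implication from right to left in $\ax{BI}$.

For the converse, first let $A$ be standard, and let $p\in\cG$ force the left side of $\ax{BI}$ for $\phi(x,y,\bar t)$. By \eqref{same}, every $p'\le p$ satisfies the hypothesis of Lemma~\ref{extend}(2). So some $q\in\cG$ satisfies its conclusion, and $\fN\vDash\forall^{\st}x\in A\,\phi(x,w,\bar t)$.

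If $A$ is arbitrary, use $\ax{B}$ to find a standard $A'\supseteq A$, and apply the previous case to $A'$ and the formula $x\in A\to\phi$. Its hypothesis holds: if $a$ is standard and finite, then $a\cap A$ belongs to the standard finite set $\mathcal P(a)$, so it is standard.
\end{proof}

\begin{proposition}\label{stand}
$\fN$ satisfies $\ax{SN}$, $\ax{SF}$ and $\ax{SW}_1$, and hence $\ax{SP}$.
\end{proposition}

\begin{proof}
Let $A\in\fM$. Suppose that some $q\in\cG$ decides $\Phi(\check x)$ for all $x\in A$. Then $\{x\in A\mid q\Vdash\Phi(\check x)\}$ is a set of $\fM$, and it standardizes $\Phi$ over $A$. So it suffices to show, in $\fM$, that such conditions are dense.

$\ax{SN}$. All parameters are constants. If $p\Vdash\Phi(\check x)$ and $q\Vdash\neg\Phi(\check x)$, then the condition $p\cup\pi q$ of Lemma~\ref{homog} forces both, which is impossible. Hence $\emptyset$ decides every $\Phi(\check x)$.

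$\ax{SF}$. Use induction on $|A|$, which is available in $\fM$ because forcing for $\Phi$ is definable.

$\ax{SW}_1$. Let $\Phi(x)$ be $\exists^{\st}y\,\psi(x,y,\bar t)$ and let $A=\{x_\alpha\mid\alpha<\gamma\}$. Given $p$, fix $Y$ as in Lemma~\ref{extend}. Define conditions $p_\alpha$ for $\alpha\le\gamma$, starting with $p_0=p$ and taking unions at limits. At a successor step consider
\[p_\alpha\cup\{[\neg\psi(\check x_\alpha,\check y,\bar t)]\mid y\text{ any set}\}.\]
If this is a condition, let it be $p_{\alpha+1}$; it forces $\neg\Phi(\check x_\alpha)$. Otherwise let $p_{\alpha+1}=p_\alpha$. In this case Lemma~\ref{extend}(1) gives a finite $a$ with $p_\alpha\vdash\exists y\in\check a\,\psi(\check x_\alpha,y,\bar t)$. Since elements of standard finite sets are standard, $p_\alpha\Vdash\Phi(\check x_\alpha)$. The recursion involves no choices, and $p_\gamma\le p$ decides $\Phi(\check x)$ for all $x\in A$.
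\end{proof}

The last argument is modeled on the proof of the Low Basis Theorem of Jockusch and Soare~\cite{JS}.

\begin{proposition}\label{rcup}
$\fN$ satisfies $\ax{RC}$ and $\ax{UP}$.
\end{proposition}

\begin{proof}
$\ax{RC}$. Work in $\fM$. Let $X$ be compact and $p\vdash t\in\check X$. The closed sets $C$ with $p\vdash t\in\check C$ are nonempty and closed under finite intersections, so they have a common point $x$. Apply Lemma~\ref{extend}(1) to the formula $t\in O$, where $O$ ranges over the open neighborhoods of $x$. The second alternative would give a closed set $C$ with $p\vdash t\in\check C$ and $x\notin C$. Hence some $q\le p$ has $q\vdash t\in\check O$ for all such $O$. By genericity, $\ax{RC}$ holds in $\fN$.

$\ax{UP}$. Let $p\in\cG$ force that the variable $v\in\var p$ is the unique object satisfying $\Phi$. Take $\pi$ with $\var p\cap\var\pi p=\emptyset$. By Lemma~\ref{homog}, $p\cup\pi p$ forces $\Phi(\pi v)$, hence $v=\pi v$. By \eqref{same} there is a finite $p_0\subseteq p$, with $v\in\var p_0$, such that $v=\pi v$ in every solution of $p_0\cup\pi p_0$. These solutions correspond to arbitrary pairs of solutions of $p_0$. So all solutions of $p_0$ give $v$ the same value $z$, and $p\vdash v=\check z$.
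\end{proof}

\emph{Proposition~\ref{models} is proved, and with it the part of Theorem A that concerns $\BSPT^+$.}

\section{Conservativity of $\BSCT^+$ over $\ZFc$}

No change in the construction is needed.

\begin{proposition}\label{dc}
If $\fM\vDash\ZFc$, then $\fN$ satisfies $\BSCT^+$.
\end{proposition}

\begin{proof}
$\ADC$ holds in $\fN$ by Transfer. For the other axioms we work in $\fM$. By the Reflection Principle, $\ADC$ applies to definable relations on proper classes.

$\ax{DC}$. Suppose $p\Vdash\forall x\,\exists y\,\Phi(x,y)$, and let $t_0$ be a term. By $\ADC$ there are conditions $p=p_0\ge p_1\ge\cdots$ and terms $t_1,t_2,\ldots$ with $p_{n+1}\Vdash\Phi(t_n,t_{n+1})$. We can arrange that $t_n\in\var p_{n+1}$ whenever $t_n$ is a variable. Let $p_\infty=\bigcup_np_n$.

Let $Y$ be a nonempty set containing all values of the assignments occurring in $p_\infty$, and all $z$ such that $\check z$ is among the $t_n$. Take a variable $w\notin\var p_\infty$. For each $n$, add to $p_\infty$ the constraint expressing
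\[w\in Y^{\N}\ \wedge\ w(n)=t_n.\]
Finitely many values of a sequence can be prescribed freely, so the result is a condition $q\le p$. It forces that $w$ is a function on $\N$, that $w(0)=t_0$, and that $\Phi(w(\check n),w(\check n+1))$ for each $n\in\N$. Since such conditions are dense below $p$, $\ax{DC}$ holds in $\fN$.

$\ax{CC}$. Argue in the same way, choosing $p_{n+1}\Vdash\Phi(\check n,t_n)$.

$\ax{DC}^{\st}$ and $\ax{CC}^{\st}$. Here each $t_n$ can be taken to be a constant $\check z_n$. Then $p_\infty$ forces that the standard sequence $\la z_n\mid n\in\N\ra$ is as required.
\end{proof}

\emph{This proves the part of Theorem B that concerns $\BSCT^+$.}

\section{Unbounded Idealization}

To pass from $\ax{BI}$ to $\ax{I}$ we cut the model off at a standard rank, as in \cite[Section 7.2]{HK}.

\begin{theorem}
$\ISPT^+$ is conservative over $\ZF$, and $\ISCT^+$ is conservative over $\ZFc$.
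\end{theorem}

\begin{proof}
Suppose $\ISPT^+$ proves an $\in$-sentence $\theta$ that fails in a countable model $\fM$ of $\ZF$. Let $\Delta$ be the finite set of axioms of $\ZF$ used in the proof. By Reflection in $\fM$, there is a limit ordinal $\alpha>\omega$ with $V_\alpha\vDash\Delta+\neg\theta$. Let $\fN'$ be the substructure of $\fN$ consisting of the $x$ with $\fN\vDash x\in V_\alpha$. By Transfer in $\fN$, it satisfies $\Delta+\neg\theta$.

A formula holds in $\fN'$ iff its relativization to $V_\alpha$ holds in $\fN$. Relativization adds one standard parameter and preserves the classes of $\in$-formulas and of $\Sigma_1^{\st}$ formulas. Moreover, $V_\alpha$ contains all subsets of its elements, and it computes $\N$, finiteness, well-orderability and compactness correctly. Hence $\ax{T}$, $\ax{SP}$, $\ax{SN}$, $\ax{SF}$, $\ax{SW}_1$, $\ax{RC}$ and $\ax{UP}$ pass from $\fN$ to $\fN'$. The finite elements of $V_\alpha$ are exactly its finite subsets, so $\ax{I}$ in $\fN'$ follows from $\ax{BI}$ over $V_\alpha$ in $\fN$. Thus $\fN'\vDash\theta$, a contradiction.

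For $\ISCT^+$, start with $\fM\vDash\ZFc$ and include $\ADC$ in $\Delta$. Reflection provides a closed unbounded class of suitable $\alpha$, and $\omega_1$ is regular in $\fM$. So we can take $\alpha$ of uncountable cofinality, and then every function $\N\to V_\alpha$ belongs to $V_\alpha$.

To verify $\ax{DC}$ for $\Phi$ in $\fN'$, apply $\ax{DC}$ in $\fN$ to the formula $x\in V_\alpha\to(y\in V_\alpha\wedge\Phi^{V_\alpha}(x,y))$. The least $n$ with $f(n)\notin V_\alpha$, if there is one, is nonstandard. Replacing the values outside $V_\alpha$ by $\emptyset$ therefore gives the required function in $\fN'$. It is standard if $f$ is. The schemata $\ax{DC}^{\st}$, $\ax{CC}$ and $\ax{CC}^{\st}$ are treated in the same way.
\end{proof}

\emph{Theorems A and B are now proved.}

\section{Non-conservativity of $\ax{SC}$ over $\ZF+\ACC$}

By Propositions~\ref{odc} and~\ref{spots}, Theorems C and D follow from the next result.

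\begin{theorem}\label{indep}
If $\ZF$ is consistent, so is $\ZF+\ACC+\neg\ODC$.
\end{theorem}

We use the standard theory of symmetric extensions (Jech~\cite[Chapter 5]{J1}), with the usual convention of forcing over a transitive ground model of $\ax{ZFC}$.

\subsection{A symmetric extension}

The following definitions are made in the ground model. Let $\Lambda$ be the group of finite subsets of $\omega_1$ under symmetric difference, written $+$. For $\alpha<\omega_1$ let $\Lambda_\alpha$ be the subgroup of finite subsets of $\alpha$. A \emph{ball} of radius $\alpha$ is a coset of $\Lambda_\alpha$, and $J$ is the set of all balls. Translations by elements of $\Lambda$ permute $J$ and preserve inclusion. We need three facts.
\begin{itemize}
\item[(J1)] Two balls are disjoint or comparable under inclusion. Every nonempty chain of balls has a least member.
\item[(J2)] For every countable $U\subseteq J$ there is a ball containing all members of $U$.
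\item[(J3)] For every countable $U\subseteq J$ there are $\lambda_l\in\Lambda$, $l\in\N$, such that $U$ and the sets $\lambda_l+U=\{\lambda_l+\beta\mid\beta\in U\}$ are pairwise disjoint.
\end{itemize}
For (J1), the least member is the one of least radius. For (J2) take $\Lambda_\alpha$ with $\alpha$ large enough, and for (J3) take $\lambda_l=\{\alpha+l\}$ with the same $\alpha$.

Let $T$ be the tree of finite sequences of balls. The \emph{successors} of a node $s$ are the nodes $s\cat\beta$, $\beta\in J$. We write $s\cat\beta\sqsubseteq s\cat\beta'$ if $\beta\subseteq\beta'$. Thus $\sqsubseteq$ compares only successors of the same node.

Let $E$ be the countable group of eventually constant functions $\N\to2$. The forcing notion $\bQ$ consists of the finite partial functions that assign
\begin{itemize}
\item values in $2$ to coordinates $(s,k,m)\in T\times\N\times\N$, and
\item values in $E$ to coordinates $(t,k)\in(T\setminus\{\emptyset\})\times\N$,
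\end{itemize}
ordered by reverse inclusion. It satisfies the countable chain condition. A condition \emph{mentions} the nodes that appear in its coordinates.

A generic filter $G$ yields matrices $y_s$ and elements $h_{t,k}\in E$. For a successor $t$ of $s$ define
\[x_t(k,m)=y_s(k,m)+h_{t,k}(m).\]
By genericity the $x_t$ are pairwise distinct. The set $X_s=\{x_t\mid t\text{ is a successor of }s\}$ is a block, and for successors $t,t'$ of $s$
\begin{equation}\label{delta}
\delta(x_t,x_{t'})(k)=\lim h_{t,k}+\lim h_{t',k}.
\end{equation}

We use two kinds of automorphisms of $\bQ$.

\emph{Shears.} Let $g:T\times\N\to E$. For all $s,k,m$, add $g(s,k)(m)$ to the value at $(s,k,m)$, and add $g(s,k)$ to the value at $(t,k)$ for every successor $t$ of $s$. A shear does not change any $x_t$.

\emph{Translations.} A family $\la\mu_s\mid s\in T\ra$ in $\Lambda$ defines an automorphism of $T$ by $\pi\emptyset=\emptyset$ and $\pi(s\cat\beta)=(\pi s)\cat(\mu_s+\beta)$. It preserves $\sqsubseteq$ and acts on $\bQ$ by moving coordinates.

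The translations form a group that normalizes the group of shears. Let $\Gamma$ be the group generated by both. It acts on $T$, with shears acting trivially. The canonical names satisfy $\sigma\dot x_t=\dot x_{\sigma t}$ for $\sigma\in\Gamma$.

\begin{definition}
A \emph{support} is a nonempty countable set $S\subseteq T$ that is closed under initial segments and contains no infinite branch. The group $\Fix(S)$ consists of the $\sigma\in\Gamma$ that fix all successors of all nodes in $S$.
\end{definition}

Supports are closed under finite unions and under $\Gamma$, and $\sigma\Fix(S)\sigma^{-1}=\Fix(\sigma S)$. So the groups $\Fix(S)$ generate a normal filter. Let $\fW\vDash\ZF$ be the corresponding symmetric extension. A name \emph{has support} $S$ if it is fixed by $\Fix(S)$. Every $\Fix(S)$ contains all shears, so \emph{every hereditarily symmetric name is fixed by all shears}.

The name $\dot x_t$ is supported by the set of proper initial segments of $t$. The set $D=\{x_t\mid t\neq\emptyset\}$, the function $x_t\mapsto X_t$ and the relation $\{(x_u,x_t)\mid u\sqsubseteq t\}$ have canonical names fixed by $\Gamma$. They therefore belong to $\fW$. We show that $D$ and $x_t\mapsto X_t$ form a counterexample to $\ODC$.

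\subsection{Orientations select successors}

Identify $2^{\N}$ with $\mathcal P(\N)$. Let $\mathcal R$ be the set of hereditarily symmetric names $\dot r\subseteq\{\check k\mid k\in\N\}\times\bQ$. Every element of $2^{\N}\cap\fW$ has a name in $\mathcal R$.

Let $t$ be a successor of $s$. For $p\in\bQ$, let $p|t$ be obtained from $p$ by deleting the coordinates $(v,k)$ for which $v$ is a successor of $s$ and $v\not\sqsubseteq t$. Call $\dot r\in\mathcal R$ \emph{$t$-local} if, for all $p$ and $k$, whenever $p$ decides $\dot r(k)$ so does $p|t$. Let $R_t$ be the set of values of the $t$-local names.

For $\sigma\in\Gamma$ we have $\sigma(p|t)=(\sigma p)|\sigma t$, so $\sigma$ maps the $t$-local names onto the $\sigma t$-local names. Hence the function $x_t\mapsto R_t$ belongs to $\fW$.

\begin{definition}
Let $z\in\fW$ be an orientation of $X_s$. A successor $t$ of $s$ is a \emph{carrier} of $z$ if $z(x_u)\in R_t$ for some $u\sqsubseteq t$.
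\end{definition}

\begin{lemma}\label{carrier}
Every orientation $z\in\fW$ of $X_s$ has a carrier, and any two carriers of $z$ are comparable under $\sqsubseteq$.
\end{lemma}

\begin{proof}
Fix a successor $u$ of $s$ and a name $\dot r\in\mathcal R$ for $z(x_u)$. For each $k$ take a maximal antichain of conditions deciding $\dot r(k)$. These antichains are countable, so by (J2) there is $t\sqsupseteq u$ such that $a|t=a$ for all their members $a$. Suppose $p\Vdash\dot r(k)=i$. If $p|t$ did not force this, it would be compatible with a member $a$ of the $k$-th antichain forcing the opposite value. Since $a|t=a$, the condition $p$ would be compatible with $a$ too. So $\dot r$ is $t$-local, and $t$ is a carrier.

Now suppose that $t,t'$ are incomparable carriers. By (J1), no node is $\sqsubseteq$-below both. There are $u\sqsubseteq t$, $u'\sqsubseteq t'$, a $t$-local name $\dot r$ for $z(x_u)$ and a $t'$-local name $\dot r'$ for $z(x_{u'})$. Some $p\in G$ forces
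\[\dot r+\dot r'=\delta(\dot x_u,\dot x_{u'}).\]
Choose $k$ such that $p$ has no coordinate of the form $(v,k)$. Choose $q\le p$ that decides $\dot r(k)$ and $\dot r'(k)$ and is defined at $(u,k)$ and $(u',k)$. Let $e\in E$ have limit $1$ and vanish at every $m$ for which $q$ is defined at $(s,k,m)$.

Let $q'$ be obtained from $q$ by adding $e$ to its values at the coordinates $(v,k)$ with $v\sqsubseteq t$. Let $\sigma$ be the shear given by $g(s,k)=e$ and $g=0$ elsewhere. Then
\[q'\le p,\qquad q'|t=(\sigma q)|t,\qquad q'|t'=q|t'.\]
Since $\sigma\dot r=\dot r$, the condition $\sigma q$ forces the same value of $\dot r(k)$ as $q$ does. By $t$-locality, so does $q'$. By $t'$-locality, $q'$ and $q$ also force the same value of $\dot r'(k)$. But $q'$ changes the limit of $h_{u,k}$ and leaves $h_{u',k}$ alone. By \eqref{delta}, $q$ and $q'$ force opposite values of $\delta(\dot x_u,\dot x_{u'})(k)$. This is impossible, as both extend $p$.
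\end{proof}

By Lemma~\ref{carrier} and (J1), each orientation $z\in\fW$ of a block $X_s$ has a least carrier $t$. Put $F(z)=x_t$. The blocks $X_s$ are disjoint, so this is unambiguous. The function $F$ is definable in $\fW$ from the functions $x_t\mapsto X_t$ and $x_t\mapsto R_t$ and the relation $\{(x_u,x_t)\mid u\sqsubseteq t\}$. Thus \emph{the hypothesis of $\ODC$ holds in $\fW$}.

\subsection{Choice in $\fW$}

\begin{lemma}\label{nobranch}
$\fW$ contains no sequence $\la x_{t_n}\mid n\in\N\ra$ in which each $t_{n+1}$ is a successor of $t_n$.
\end{lemma}

\begin{proof}
Let $\dot b$ be a name for such a sequence, with support $S$. Well-foundedness is absolute, so $S$ has no infinite branch in the generic extension. Hence $s=t_n\notin S$ for some $n$. Let $t=t_{n+1}$, and let $p\in G$ force $\dot b(n+1)=\dot x_t$.

Let $U$ be the finite set of balls that occur as entries of $t$ or of nodes mentioned by $p$. By (J3) take $\lambda$ with $(\lambda+U)\cap U=\emptyset$. Let $\pi$ be the translation with $\mu_s=\lambda$ and $\mu_{s'}=0$ for $s'\ne s$. It moves only proper extensions of $s$, so $\pi\in\Fix(S)$. Each node mentioned by $p$ is either fixed by $\pi$ or sent to a node not mentioned by $p$. Therefore $p$ and $\pi p$ are compatible. But $\pi p\Vdash\dot b(n+1)=\dot x_{\pi t}$ and $\pi t\neq t$, a contradiction.
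\end{proof}

\begin{lemma}\label{acc}
$\fW$ satisfies $\ACC$.
\end{lemma}

\begin{proof}
Let $\dot A$ be a hereditarily symmetric name with support $S$. Let $p^*\in G$ force that $\dot A$ is a sequence of nonempty sets indexed by $\N$. By the countable chain condition there is, in the ground model, a countable set $\Theta$ of triples $(n,p,\tau)$ such that
\begin{itemize}
\item $\tau$ is hereditarily symmetric and $p\Vdash\tau\in\dot A(n)$;
\item for each $n$, the conditions $p$ that occur with $n$ are predense below $p^*$.
\end{itemize}
List $\Theta$ as $\la(n_l,p_l,\tau_l)\mid l\in\N\ra$, with each triple repeated infinitely often. Let $S_l$ be a support of $\tau_l$. Let $U$ be the countable set of balls that occur in nodes of the $S_l$ or in nodes mentioned by the $p_l$, and take $\la\lambda_l\ra$ as in (J3). Let $\pi_l$ be the translation with $\mu_s=0$ for $s\in S$ and $\mu_s=\lambda_l$ for $s\notin S$.

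Call a node \emph{inner} if it is the root or a successor of a node in $S$. Each $\pi_l$ fixes all inner nodes, so $\pi_l\in\Fix(S)$. Every other node can be written uniquely as $t=t^*\cat\beta\cat\cdots$, where $t^*$ is inner and $t^*\notin S$. Then
\begin{equation}\label{move}
\pi_lt=t^*\cat(\lambda_l+\beta)\cat\cdots.
\end{equation}

\emph{Claim 1. The set $S^*=S\cup\bigcup_l\pi_lS_l$ is a support.}

It is countable and closed under initial segments. An infinite branch of $S^*$ must leave $S$, so it passes through an inner node $t^*\notin S$ and then through some $t^*\cat\beta$. By \eqref{move}, this last node lies in $\pi_lS_l$ only if $\beta\in\lambda_l+U$, which holds for at most one $l$. All later nodes of the branch extend it, so they lie in the same $\pi_lS_l$. This is impossible, because $\pi_lS_l$ is a support.

\smallskip
Each name $\pi_l\tau_l$ has support $S^*$. Hence the sequence $\la a_l\mid l\in\N\ra$ of their values belongs to $\fW$.

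\emph{Claim 2. For each $n$, the conditions that force $\pi_l\tau_l\in\dot A(n)$ for some $l$ are dense below $p^*$.}

Let $q\le p^*$. After extending $q$, we may assume that $q\le p$ for some $(n,p,\tau)\in\Theta$. By \eqref{move}, for all but finitely many $l$, the translation $\pi_l$ sends every non-inner node mentioned by $p$ to a node not mentioned by $q$. Choose such an $l$ with $(n_l,p_l,\tau_l)=(n,p,\tau)$. At inner nodes $\pi_lp$ agrees with $p$, so $\pi_lp$ is compatible with $q$. Since $\pi_l\dot A=\dot A$, it forces $\pi_l\tau_l\in\dot A(n)$.

\smallskip
By Claim 2, each term of the sequence named by $\dot A$ contains some $a_l$. Selecting the one with least $l$ gives a choice function in $\fW$.
\end{proof}

Lemma~\ref{nobranch} shows that the conclusion of $\ODC$ fails in $\fW$ for $D$ and $x_t\mapsto X_t$, although its hypothesis holds. \emph{With Lemma~\ref{acc}, this proves Theorem~\ref{indep}, and hence Theorems C and D.}

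\section{Final Remarks}

\subsection{Ultrafilters and new reals}

The conservativity proofs over $\ZFc$ in \cite{HK,H2} adjoin a generic ultrafilter over $\N$ without adding reals. The model $\fW$ shows that this cannot be done, by any forcing, on the basis of $\ACC$ alone.

\begin{proposition}
If a transitive model $\fW'\supseteq\fW$ of $\ZF$ has a nonprincipal ultrafilter $\mathcal U$ over $\N$, then $\fW'$ contains a real not in $\fW$.
\end{proposition}

\begin{proof}
Suppose the reals are the same. In $\fW'$, the formula $z_X(x)(k)=\lim_{m\to\mathcal U}x(k,m)$ defines an orientation $z_X$ of each block $X=X_s$. It is determined by its value at one point, which is a real, so $z_X\in\fW$. Starting from any $x_0\in D$, define $x_{n+1}=F(z_{X_{x_n}})$ in $\fW'$. The resulting sequence is coded by a real, so it belongs to $\fW$. This contradicts Lemma~\ref{nobranch}.
\end{proof}

\subsection{Open problems}

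(1) Is there a natural axiomatization of the $\in$-consequences of $\SPOT+\ax{SC}$? We have not determined them. They include $\ODC$, and they are provable in $\ZFc$. They are also provable in $\ZF+\ax{PIT}$, because $\ax{BST}$ without Choice is conservative over that theory~\cite{H1}. In particular they do not include $\ACC$, which fails in the Halpern--L\'evy model of $\ax{PIT}$ (see \cite[Chapter 7]{J1}).

(2) Which countable models of $\ZF$ are standard universes of models of $\ISPT$? Our argument for the theories with unbounded Idealization gives conservativity only.

\section{Conclusion}

An infinitesimal proof may use Idealization without restriction, standardize any property with standard parameters, and take standard parts in arbitrary standard compact spaces. If its conclusion is an $\in$-sentence, that sentence is still a theorem of $\ZF$. For properties with nonstandard parameters, Standardization over $\N$ is conservative for $\Sigma_1^{\st}$ formulas and fails to be so for $\Sigma_2^{\st}$ formulas. From that level on, Dependent Choice suffices to recover the conclusions, and Countable Choice does not.

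\end{document}
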